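\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\xX}{\mathcal{X}}
\newcommand{\yY}{\mathcal{Y}}
\newcommand{\zZ}{\mathcal{Z}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Hom}{\operatorname{Hom}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{question}[lemma]{Question}

\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title{Algebraic asymptotic curves on very general complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 14J70, 53A20. Secondary: 14M10, 32S65}
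\keywords{Asymptotic curves, second fundamental form, complete intersections, lines}

\begin{abstract}
We show that a very general complete intersection in $\PP^n$ has an algebraic asymptotic curve if and only if it contains a line. In particular, every asymptotic curve on a very general surface of degree at least $4$ in $\PP^3$ is transcendental. We also bound the locus swept out by the subvarieties on which the second fundamental form degenerates, and deduce that the $2875$ lines are the only algebraic asymptotic curves on a very general quintic threefold.
\end{abstract}

\maketitle

\section{Introduction}

An analytic curve on a smooth complex variety $X \subset \PP^n$ is {\em asymptotic} if each of its tangent lines has contact of order at least $3$ with $X$ at the point of tangency. Equivalently, the second fundamental form of $X$ vanishes on the tangent vectors of the curve (see \cite{GH}). Lines in $X$ are the simplest examples. On a smooth surface of degree at least $2$ in $\PP^3$, two asymptotic curves pass through a general point, and they are the leaves of the {\em asymptotic web} \cite[\S 1.4.4]{PP}. On a hypersurface of dimension at least $3$, the asymptotic curves solve an underdetermined differential equation, and locally they depend on arbitrary functions.

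Deciding when these curves are algebraic is a classical problem. Klein and Lie \cite{KL} showed that all the asymptotic curves of a Kummer quartic are algebraic, and Drach \cite{Drach} found those of a cubic surface by quadratures. A Fermat hypersurface $\sum x_i^d = 0$ of dimension at least $2$ is covered by algebraic asymptotic curves, however large $d$ is: under the classical substitution $y_i = x_i^{d/2}$, every general line on the quadric $\sum y_i^2=0$ yields one. These varieties are all special or of low degree, which leaves the following question.

\begin{question}\label{ques}
Which very general complete intersections have an algebraic asymptotic curve, and where do such curves lie?
\end{question}

As far as we know, Question \ref{ques} has been open even for surfaces of degree $d \geq 4$ in $\PP^3$. Two groups of results come close to it. The first bounds the genus of subvarieties of very general hypersurfaces and complete intersections \cite{Clemens86, Clemens03, ClemensRan, CRquintic, Ein, Voisin}. For instance, Voisin shows that a very general hypersurface of degree $d \geq 2n-2$ in $\PP^n$, $n \geq 4$, has no rational curves, and Bastianelli and Pacienza \cite{BP} give conditions under which all subvarieties of geometric genus zero of a very general complete intersection lie in the union of its lines. These results do not exclude asymptotic curves of large genus. The second group starts with Jouanolou's theorem \cite{Jouanolou} that a very general foliation of degree at least $2$ on $\PP^2$ has no invariant algebraic curve; see \cite{CP} for other varieties. There the differential equation is chosen freely, whereas the asymptotic equation is dictated by $X$.

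Throughout, $X \subset \PP^n$ is a complete intersection of type $(d_1, \dots, d_c)$, where $1 \leq c \leq n-1$ and $d_i \geq 2$, and we set $d = d_1 + \dots + d_c$. Our first result settles the existence part of Question \ref{ques}, with no restriction on the degree, genus or singularities of the curve.

\begin{theorem}\label{thm-main}
A very general complete intersection $X \subset \PP^n$ has an algebraic asymptotic curve if and only if it contains a line, that is, if and only if $d \leq 2n-c-2$.
\end{theorem}

The proof applies to subvarieties of every dimension. The second fundamental form at $y \in X$ is a linear system of quadratic forms on $T_yX$. We call an irreducible closed subvariety $Y \subset X$ of positive dimension {\em degenerate} if, at each smooth point $y \in Y$, every member of this system restricts to a degenerate form on $T_yY$. The degenerate curves are exactly the algebraic asymptotic curves.

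\begin{theorem}\label{thm-bounds}
Let $X \subset \PP^n$ be a very general complete intersection with $d \geq n$.
\begin{enumerate}
\item The degenerate subvarieties of $X$ all lie in a countable union of closed subsets of dimension at most $2n-c-d-1$.
\item Those that are not contained in the union of the lines of $X$ all lie in a countable union of closed subsets of dimension at most $3n-c-2d-1$.
\end{enumerate}
\end{theorem}

The lines attain the bound in (1) whenever they exist. For $d \leq n-1$ there is a line through every point of $X$, so a very general complete intersection is covered by algebraic asymptotic curves exactly when it is covered by lines. We record three special cases.

\begin{corollary}\label{cor}
\leavevmode
\begin{enumerate}
\item On a very general surface of degree $d \geq 4$ in $\PP^3$, every asymptotic curve is Zariski dense.
\item Let $X \subset \PP^n$ be a very general hypersurface of degree $d \geq 2n-2$. For every irreducible subvariety $Y \subset X$ of positive dimension, the second fundamental form of $X$ is nondegenerate on the general tangent space of $Y$.
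\item On a very general complete intersection Calabi--Yau threefold, the only algebraic asymptotic curves are the finitely many lines. A very general quintic threefold thus has exactly $2875$ of them.
\end{enumerate}
\end{corollary}

The argument has two ingredients. The first is a single example. On the hypersurface $x_1 \cdots x_d = 1$, the second fundamental form is $-\sum (dx_i/x_i)^2$. It is definite on integer vectors, and this prevents it from degenerating on any algebraic subvariety. The second ingredient passes from one example in high dimension to codimension estimates in lower dimension. This is the method of Riedl and Yang \cite{RY20, RY22}, refined by Coskun and Riedl \cite{CRclustered} so as to detect lines. We prove the version we need infinitesimally, using the multiplication maps of \cite{Clemens03, ClemensRan} (see also \cite[\S 2]{CRquintic}).

\subsection*{Organization of the paper} Section \ref{sec-prelim} shows that degenerate subvarieties specialize, and compares ambient spaces of consecutive dimensions. Section \ref{sec-toric} treats the example and proves Theorems \ref{thm-bounds}(1) and \ref{thm-main}. Section \ref{sec-lines} proves Theorem \ref{thm-bounds}(2) and Corollary \ref{cor}.

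\section{Preliminaries}\label{sec-prelim}

Here we recast the problem in terms of equations that vanish at a fixed point. The ground field is $\CC$, and we use freely that an irreducible variety is not a countable union of proper closed subsets. The degrees $d_1, \dots, d_c$ stay fixed, while the dimension $r$ of the ambient space varies. A {\em tuple} on $\PP^r$ is a sequence $F = (F_1, \dots, F_c)$ of forms of these degrees, and $V(F)$ is its zero locus.

We need the notion of degeneracy for arbitrary tuples. Let $Y \subset V(F)$ be an irreducible closed subvariety of positive dimension and let $y \in Y$ be a smooth point. Choose an affine chart containing $y$, let $f_i$ be the dehomogenization of $F_i$, and put
$$q_{i,y} = \Hess f_i(y)|_{T_yY}.$$
The restriction of $f_i$ to the embedded tangent space of $Y$ at $y$ vanishes to order at least $2$ at $y$, and $q_{i,y}$ is twice its quadratic term. A change of chart therefore multiplies $q_{i,y}$ by a nonzero scalar. We say that $Y$ is {\em $F$-degenerate} if every linear combination of $q_{1,y}, \dots, q_{c,y}$ is degenerate, for every smooth point $y \in Y$. It is enough to check this on a Zariski dense set of smooth points. When $V(F)$ is a smooth complete intersection, this is the definition given in the introduction. If $A : \PP^r \to \PP^s$ is a linear embedding and $G$ is a tuple on $\PP^s$, then $Y \subset \PP^r$ is $A^*G$-degenerate if and only if $A(Y)$ is $G$-degenerate.

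Fix the point $o = (1:0:\dots:0) \in \PP^r$ and the standard affine coordinates $u_1, \dots, u_r$ centered at $o$. We identify tuples with their dehomogenizations and use the following notation.
\begin{itemize}
\item $S_r$ is the vector space of tuples vanishing at $o$. Thus $\dim S_1 = d$.
\item $R_r$ is the space of sequences $(P_1, \dots, P_c)$ of polynomials in $u_1, \dots, u_r$ with $\deg P_i \leq d_i - 1$.
\item $U_r$ is the span of $u_1, \dots, u_r$. The products $\lambda P$ with $\lambda \in U_r$ and $P \in R_r$ span $S_r$.
\item $D_r \subset S_r$ is the set of $F$ for which some $F$-degenerate subvariety contains $o$.
\item $L_r \subset D_r$ is the set of $F$ that vanish on a line through $o$. It is closed in $S_r$.
\end{itemize}
The stabilizer $\Gamma_r \subset GL_{r+1}$ of $o$ is connected and acts on $S_r$. By an {\em invariant subvariety} of $S_r$ we mean a nonempty, irreducible, closed, $\Gamma_r$-invariant subset.

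\begin{lemma}\label{lem-closed}
The set $D_r$ is a countable union of invariant subvarieties. In particular, it contains the closure of each of its irreducible constructible subsets.
\end{lemma}

\begin{proof}
Fix a Hilbert polynomial of degree $p \geq 1$. Let $H$ be the corresponding Hilbert scheme of $\PP^r$, and let $H^\circ$ be the open locus of integral subschemes. Let $I \subset H^\circ \times S_r$ consist of the pairs $(Y,F)$ such that $o \in Y \subset V(F)$ and $Y$ is $F$-degenerate. The conditions $o \in Y \subset V(F)$ define a closed set. In the universal family over this set, the smooth points $y \in Y$ at which some combination of the $q_{i,y}$ is nondegenerate form an open subset, and its image is open by flatness. Hence $I$ is closed. Since $\Gamma_r$ is connected, it preserves each irreducible component $I'$ of $I$, so the closure $Z$ of the image of $I'$ in $S_r$ is an invariant subvariety. There are countably many such $Z$ and they cover $D_r$. It remains to show that $Z \subset D_r$.

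Let $F_0 \in Z$. As $H$ is projective, there are a smooth connected pointed curve $(T,0)$ and a morphism $t \mapsto (Y_t, F_t)$ from $T$ to $H \times S_r$ that sends $T \setminus \{0\}$ into $I'$ and whose second component at $0$ is the given tuple. The total space $\yY \subset \PP^r \times T$ is flat over $T$ with geometrically integral generic fiber. It is therefore integral of dimension $p+1$, and it contains $\{o\} \times T$. Let $Y$ be an irreducible component of $Y_0$ through $o$, with its reduced structure. Then $\dim Y = p$ and $Y \subset V(F_0)$.

The fiber $Y_0$ may be nonreduced along $Y$. However, after a finite base change, the fiber over $0$ of the normalization $\yY'$ of $\yY$ is generically reduced. Let $Y'$ be a component of this fiber lying over $Y$. At a general point of $Y'$, the map $\yY' \to T$ is smooth and, because the characteristic is zero, the map $Y' \to Y$ is \'etale. Local coordinates at such a point give a holomorphic map $\varphi(z_1, \dots, z_p,t)$ from a polydisc to an affine chart of $\PP^r$ with two properties: $\varphi(\cdot, t)$ is an immersion with image in $Y_t$, and $\varphi(\cdot, 0)$ parametrizes an open subset of the smooth locus of $Y$. For $a \in \CC^c$, consider the holomorphic function
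$$\det \left( \sum_{i=1}^c a_i \Hess f_{t,i}(\varphi) \Big( \frac{\partial \varphi}{\partial z_k}, \frac{\partial \varphi}{\partial z_l} \Big) \right)_{1 \leq k,l \leq p},$$
where the $f_{t,i}$ are the dehomogenized entries of $F_t$. It vanishes on the dense set where $t \neq 0$ and $\varphi(z,t)$ is a smooth point of $Y_t$. Hence it also vanishes for $t=0$, and $Y$ is $F_0$-degenerate.
\end{proof}

Codimension estimates for $D_n$ translate into dimension estimates on $X$.

\begin{lemma}\label{lem-global}
Write $D_n = \bigcup_j Z_j$ as in Lemma \ref{lem-closed}. A very general complete intersection $X \subset \PP^n$ has closed subsets $W_j$ with the following properties.
\begin{enumerate}
\item Either $W_j$ is empty or $\dim W_j = n - c - \codim Z_j$.
\item Each degenerate subvariety of $X$ lies in some $W_j$.
\item If $Z_j \subset L_n$, then $W_j$ lies in the union of the lines of $X$.
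\end{enumerate}
\end{lemma}

\begin{proof}
Let $S$ be the space of all tuples on $\PP^n$, and let $\xX = \{(y,F) \in \PP^n \times S : F(y) = 0\}$. This is a $GL_{n+1}$-equivariant vector bundle on $\PP^n$ with fiber $S_n$ over $o$, and $\dim \xX = \dim S + n - c$. The translates of $Z_j$ form an irreducible closed subvariety $\zZ_j \subset \xX$ of codimension $\codim Z_j$. For $X = V(F)$, let $W_j$ be the fiber of $\zZ_j$ over $F$. For each $j$, property (1) holds on a dense open subset of $S$, so it holds for all $j$ when $F$ is very general. Every point of a degenerate subvariety $Y$ lies in some $W_j$. Since $Y$ is irreducible, (2) follows. Property (3) is immediate from the definition of $L_n$.
\end{proof}

Next we add a variable $w = u_{r+1}$. Let $\rho : S_{r+1} \to S_r$ be restriction to the hyperplane $w=0$. For an invariant subvariety $Z \subset S_r$, define
$$Z^+ = \overline{\Gamma_{r+1} \cdot \rho^{-1}(Z)} \subset S_{r+1}.$$
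This is again an invariant subvariety. Degeneracy is compatible with linear embeddings, so Lemma \ref{lem-closed} gives
\begin{equation}\label{eq-plus}
Z \subset D_r \quad \Longrightarrow \quad Z^+ \subset D_{r+1}.
\end{equation}
At a smooth point $F \in Z$, let $N_F = S_r/T_FZ$ be the normal space. Each $P \in R_r$ defines a multiplication map
$$\mu_{F,P} : U_r \to N_F, \qquad \lambda \mapsto \lambda P \bmod T_FZ.$$
This map depends linearly on $P$, and as $P$ varies the images span $N_F$.

\begin{lemma}[cf.\ {\cite[\S 2]{RY22}}]\label{lem-drop}
For every smooth point $F \in Z$ and every $P \in R_r$,
$$\codim Z^+ \leq \codim Z - \rank \mu_{F,P}.$$
In particular, if $Z^+ \neq S_{r+1}$, then $\codim Z \geq \codim Z^+ + 1$.
\end{lemma}

\begin{proof}
Consider the morphism
$$U_r \times \rho^{-1}(Z) \to Z^+, \qquad (\lambda, G) \mapsto G(u, w + \lambda(u)).$$
The point $(0, F + wP)$ is a smooth point of the source. The differential there sends $(\lambda, \dot G)$ to $\lambda P + \dot G$, where $\dot G \in \rho^{-1}(T_FZ)$. Its image has codimension $\codim Z - \rank \mu_{F,P}$ in $S_{r+1}$, which proves the inequality. If $Z^+ \neq S_{r+1}$, then $Z \neq S_r$. Hence $N_F \neq 0$ and some $\mu_{F,P}$ is nonzero.
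\end{proof}

\section{A toric example and the first bound}\label{sec-toric}

We now exhibit one tuple on $\PP^d$ outside $D_d$ and deduce Theorem \ref{thm-main} from it. The example uses the fact, familiar from the theory of logarithmic limit sets \cite{Bergman}, that a subvariety of a torus approaches infinity along rational directions.

\begin{proposition}\label{prop-torus}
Let $Y \subset (\CC^*)^N$ be an irreducible algebraic subvariety of dimension $p \geq 1$. Then the quadratic form $Q = \sum_{a=1}^N (dx_a/x_a)^2$ is nondegenerate on the general tangent space of $Y$.
\end{proposition}

\begin{proof}
Reorder the coordinates so that $x_1, \dots, x_p$ are algebraically independent on $Y$. By the Newton--Puiseux theorem, applied $p$ times, there are an integer $m \geq 1$ and an embedding of fields over $\CC$
$$\CC(Y) \hookrightarrow K = \CC((t_1)) \cdots ((t_p)) \qquad \text{with} \qquad x_k \mapsto t_k^m \quad (1 \leq k \leq p).$$
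The field $K$ carries the lexicographic valuation, with value group $\ZZ^p$ and residue field $\CC$. Let $\mathfrak{m}$ be the maximal ideal of its valuation ring. Each coordinate can be written as
$$x_a = b_a \, t_1^{e_{a1}} \cdots t_p^{e_{ap}} (1 + h_a), \qquad b_a \in \CC^*, \quad e_{ak} \in \ZZ, \quad h_a \in \mathfrak{m}.$$
The first $p$ rows of the integer matrix $E = (e_{ak})$ form $m$ times the identity matrix, so $E$ has rank $p$.

The derivations $\theta_k = t_k \, \partial/\partial t_k$ restrict to a basis of the space of $\CC$-derivations from $\CC(Y)$ to $K$. They multiply each monomial by an integer, so they preserve $\mathfrak{m}$. Therefore $\theta_k x_a / x_a \equiv e_{ak}$ modulo $\mathfrak{m}$. In this basis the Gram matrix of $Q$ is
$$\left( \sum_{a=1}^N \frac{\theta_k x_a}{x_a} \cdot \frac{\theta_l x_a}{x_a} \right)_{1 \leq k,l \leq p} \equiv E^{T} E \pmod{\mathfrak{m}}.$$
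Since $E$ is a real matrix of rank $p$, the matrix $E^TE$ is positive definite. Hence the Gram determinant is a nonzero element of $K$.
\end{proof}

\begin{corollary}\label{cor-example}
We have $D_d \neq S_d$.
\end{corollary}

\begin{proof}
Label the homogeneous coordinates of $\PP^d$ as $x_0$ and $x_{ij}$, with $1 \leq i \leq c$ and $1 \leq j \leq d_i$. Set
$$F_i = x_{i1} \cdots x_{id_i} - x_0^{d_i}.$$
After a linear change of coordinates, it suffices to show that no $F$-degenerate subvariety passes through the point $(1:\dots:1) \in V(F)$.

Let $Y \subset V(F)$ be an irreducible subvariety of positive dimension through this point. Its intersection with the chart $x_0 = 1$ is nonempty and lies in $(\CC^*)^d$. Take a smooth point $y$ of this intersection and a vector $v \in T_yY$, and put $\gamma_{ij} = v_{ij}/y_{ij}$. Then
$$f_i(y + sv) = \prod_{j} (1 + s \gamma_{ij}) - 1.$$
The coefficient $\sum_j \gamma_{ij}$ of $s$ vanishes, so
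$$q_{i,y}(v) = 2 \sum_{j<k} \gamma_{ij} \gamma_{ik} = - \sum_j \gamma_{ij}^2.$$
Thus $q_{1,y} + \dots + q_{c,y}$ is the restriction of $-Q$ to $T_yY$. It is nondegenerate for general $y$ by Proposition \ref{prop-torus}.
\end{proof}

\begin{corollary}\label{cor-first}
If $r \leq d$, every invariant subvariety $Z \subset D_r$ has codimension at least $d-r+1$ in $S_r$.
\end{corollary}

\begin{proof}
We use descending induction on $r$. The case $r=d$ is Corollary \ref{cor-example}. If $r<d$, then $\codim Z^+ \geq d-r > 0$ by \eqref{eq-plus} and induction, and Lemma \ref{lem-drop} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-bounds}(1)]
By Corollary \ref{cor-first}, the sets $W_j$ of Lemma \ref{lem-global} have dimension at most $n-c-(d-n+1) = 2n-c-d-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
The variety of lines on a general complete intersection is empty if $d > 2n-c-2$, and is otherwise nonempty of dimension $2n-c-d-2$ \cite[Th\'eor\`eme 2.1]{DM}. Lines are asymptotic curves, so only the case $d \geq 2n-c-1$ remains. In that case $d \geq n$, because $c \leq n-1$. By Theorem \ref{thm-bounds}(1), an algebraic asymptotic curve would lie in a countable set, which is absurd.
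\end{proof}

\begin{remark}
The bound in Theorem \ref{thm-bounds}(1) is attained for $n \leq d \leq 2n-c-2$. Vanishing on a line through $o$ imposes $d$ conditions on $S_n$, and vanishing on a second such line imposes $d$ more. Since $d > n-1$, a general member of $L_n$ vanishes on only one of these lines, so $\codim L_n = d-n+1$. The dimension count in Lemma \ref{lem-global} then shows that the lines of $X$ sweep out a locus of dimension exactly $2n-c-d-1$.
\end{remark}

\section{Lines and the second bound}\label{sec-lines}

To obtain Theorem \ref{thm-bounds}(2), we show that away from $L_r$ each new variable lowers the codimension by at least two. For a line $\ell$ through $o$, let $I(\ell) \subset S_r$ be the subspace of tuples vanishing on $\ell$. Restriction to $\ell$ identifies $S_r/I(\ell)$ with $S_1$.

\begin{lemma}\label{lem-nolines}
Let $r \leq d-1$ and let $Z \subset S_r$ be an invariant subvariety. If $Z \not\subset L_r$, then $Z^+ \not\subset L_{r+1}$.
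\end{lemma}

\begin{proof}
Choose $F \in Z \setminus L_r$. For every $P \in R_{r+1}$, the tuple $F + wP$ lies in $Z^+$ and vanishes on no line through $o$ in the hyperplane $w=0$. The remaining lines through $o$ form a family of dimension $r$. On each of them $w$ is a coordinate, so the vanishing of $F + wP$ imposes $d$ independent affine-linear conditions on $P$. Since $r<d$, a general $P$ gives a tuple outside $L_{r+1}$.
\end{proof}

The next proposition takes the place of the classification of $1$-clustered families in \cite{CRclustered}. The bracket computation in its proof adapts the integrability argument of Voisin \cite{Voisin} and Clemens \cite{Clemens03}, which was extended to complete intersections in \cite{BP}.

\begin{proposition}\label{prop-two}
Let $2 \leq r \leq d-1$ and let $Z \subset S_r$ be an invariant subvariety of codimension $k \geq d-r+1$. If $Z \not\subset L_r$, then $\codim Z^+ \leq k-2$.
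\end{proposition}

\begin{proof}
Note that $k \geq 2$. Suppose that $\codim Z^+ \geq k-1$. By Lemma \ref{lem-drop}, $\mu_{F,P}$ has rank at most $1$ for every smooth point $F \in Z$ and every $P \in R_r$.

We first attach a line to each smooth point $F$. If two nonzero maps $\mu_{F,P}$ and $\mu_{F,P'}$ have different images, then they have the same kernel, since otherwise their sum $\mu_{F,P+P'}$ would have rank $2$. Such a pair exists, because the images span $N_F$ and $\dim N_F \geq 2$. The image of any other nonzero $\mu_{F,P''}$ differs from the image of at least one member of the pair. Hence all the nonzero maps $\mu_{F,P}$ share one kernel, a hyperplane $K_F \subset U_r$. This hyperplane varies holomorphically with $F$, as it is the kernel of the map $U_r \to \Hom(R_r, N_F)$ of constant rank $1$. It cuts out a line through $o$, and
$$\lambda P \in T_FZ \qquad \text{for all } \lambda \in K_F, \ P \in R_r.$$

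Fix a smooth point $F_0 \in Z \setminus L_r$, and let $\ell$ be the line cut out by $K_{F_0}$. We claim that
\begin{equation}\label{eq-affine}
F_0 + I(\ell) \subset Z.
\end{equation}
Choose the linear coordinates so that $\ell$ is the $u_1$-axis. For $F$ in a neighborhood of $F_0$ in $Z$, the space $K_F$ has a basis $u_a - t_a(F) u_1$, $2 \leq a \leq r$, where the $t_a$ are holomorphic and vanish at $F_0$. On this neighborhood, the vector fields
$$\xi_{a,P}(F) = (u_a - t_a(F) u_1) P \qquad (2 \leq a \leq r, \ P \in R_r)$$
are tangent to $Z$. So are their brackets
$$[\xi_{a,P}, \xi_{b,P'}] = \xi_{b,P'}(t_a) \, u_1 P - \xi_{a,P}(t_b) \, u_1 P'.$$
Fix $F$ in the neighborhood. Since $u_1$ and $K_F$ span $U_r$, the map $R_r \to N_F$, $P \mapsto u_1P$, is surjective. If $u_1P$ is nonzero in $N_F$, we can therefore choose $P'$ so that $u_1P$ and $u_1P'$ are linearly independent in $N_F$. The bracket is zero in $N_F$, so $\xi_{a,P}(t_b) = 0$ at $F$. This quantity is linear in $P$ and vanishes outside a proper subspace of $R_r$, so it vanishes for every $P$.

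It follows that, for any $P_2, \dots, P_r \in R_r$, the functions $t_b$ are constant along the integral curves of $\xi = \sum_a \xi_{a,P_a}$. On the integral curve through $F_0$ they are zero, so there $\xi$ equals the constant vector $\sum_a u_a P_a$. This curve is thus an open subset of the affine line $F_0 + \CC \sum_a u_aP_a$, and the closed set $Z$ contains the whole line. Every element of $I(\ell)$ has the form $\sum_{a \geq 2} u_aP_a$, which proves \eqref{eq-affine}.

Now let $F = F_0 + \sum_{a \geq 2} u_a P_a$ with $P_2, \dots, P_r$ general. Since $Z$ is smooth at $F_0$, it is smooth at $F$, and $T_FZ \supset I(\ell)$ by \eqref{eq-affine}. Invariance under the substitutions $u_a \mapsto u_a + \epsilon u_1$ shows that $T_FZ$ also contains the $r$ vectors $u_1 \, \partial F/\partial u_a$ for $1 \leq a \leq r$. Their restrictions to $\ell$ are
$$u_1 \frac{d}{du_1} \big(F_0|_\ell\big) \qquad \text{and} \qquad u_1 \frac{\partial F_0}{\partial u_a}\Big|_\ell + u_1 P_a|_\ell \quad (2 \leq a \leq r).$$
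The first is nonzero, because $F_0|_\ell$ is nonzero and has no constant term. The others are $r-1$ general elements of $S_1$. As $\dim S_1 = d > r$, these $r$ vectors are linearly independent. Therefore $k \leq d-r$, contrary to the hypothesis.
\end{proof}

\begin{corollary}\label{cor-second}
If $2 \leq r \leq d$, every invariant subvariety $Z \subset D_r$ that is not contained in $L_r$ has codimension at least $2(d-r)+1$ in $S_r$.
\end{corollary}

\begin{proof}
We again use descending induction, starting from Corollary \ref{cor-example}. Let $r<d$. By \eqref{eq-plus} and Lemma \ref{lem-nolines}, the inductive hypothesis applies to $Z^+$, so $\codim Z^+ \geq 2(d-r)-1$. By Corollary \ref{cor-first}, $Z$ satisfies the hypothesis of Proposition \ref{prop-two}. Hence $\codim Z \geq \codim Z^+ + 2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-bounds}(2)]
Let $Y$ be a degenerate subvariety that is not contained in the union of the lines of $X$. By Lemma \ref{lem-global}, $Y \subset W_j$ for some $j$ with $Z_j \not\subset L_n$. For every such $j$, Corollary \ref{cor-second} gives
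$$\dim W_j \leq n - c - 2(d-n) - 1 = 3n-c-2d-1,$$
which is the required bound.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For $c=1$ and $d \geq 2n-2$, Theorem \ref{thm-bounds}(1) shows that $X$ has no degenerate subvariety. This is (2). It also gives (1), since the Zariski closure of an asymptotic curve that is not dense in a surface is an algebraic asymptotic curve. For a Calabi--Yau threefold we have $n-c=3$ and $d=n+1$, so both $3n-c-2d-1$ and $2n-c-d-2$ vanish. Thus $X$ has finitely many lines, and by Theorem \ref{thm-bounds}(2) every algebraic asymptotic curve is one of them.
\end{proof}

\begin{remark}
In lower degree, a very general hypersurface can have algebraic asymptotic curves of arbitrarily large genus. Let $c=1$ and $3 \leq d \leq n-3$. Write a general $f \in S_n$ as a sum $g_1 + \dots + g_d$ of homogeneous parts. The lines through $o$ are parametrized by $V(g_1, \dots, g_d) \subset \PP^{n-1}$, which has dimension at least $2$. Let $B$ be a general complete intersection curve in this variety, with a local lift $b(\tau) \in \CC^n$. On the cone $(s,\tau) \mapsto s\, b(\tau)$, the second fundamental form is
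$$s^2 \Big( \sum_{k=2}^d s^{k-2} \Hess g_k(b)(\dot b, \dot b) \Big) d\tau^2.$$
The $2$-jets of $g_2, \dots, g_d$ at a general point of $B$ are general, so the expression in parentheses is a polynomial in $s$ of degree $d-2$ with nonzero constant term. Its zeros trace out algebraic asymptotic curves that dominate $B$.

We do not know whether any algebraic asymptotic curve other than a line occurs on a very general complete intersection with $d \geq n+1$. In particular, we do not claim that the bound in Theorem \ref{thm-bounds}(2) is sharp.
\end{remark}

\end{document}
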